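\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\title[Nowhere density of collision orbits]{Nowhere density of collision orbits in the Restricted Circular 3 Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Restricted Circular 3 Body Problem, planar or spatial, on a compact
range of Jacobi constants, and fix a small mass ratio $\mu$. We show that the
orbits which collide with the small primary are nowhere dense if the range lies
below $2$, and that all collision orbits are nowhere dense if it lies below $0$.
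This answers a question of Siegel and Alekseev negatively in a region where
collision orbits become dense as $\mu\to0$. For the full 3 body problem with
arbitrary masses, we show that a positive answer to that question would force a
negative answer to Herman's question on the non-wandering set.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Painlev\'e, a solution of the 3 body problem either exists for
all times or ends at a collision. The second alternative is exceptional: Saari
\cite{Sa1,Sa2} proved that it occurs on a set of measure zero and of first
category. Such a set may still have a large closure. Whether it does is an old
question, and it is tied to the long time behavior of the solutions which never
collide. We begin with these.

\subsection{Final motions and Herman's question}

Take three bodies $q_0,q_1,q_2\in\R^d$, $d=2,3$, of total mass one, with center
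of mass at the origin. Let $H$ be the energy and $I=\sum m_i|q_i|^2$. Given a
labelling of the bodies, the Jacobi coordinates are
\begin{equation}\label{eq:jacobi-coord}
x=q_1-q_0,\qquad Q=q_2-\frac{m_0q_0+m_1q_1}{m_0+m_1}.
\end{equation}
We use Chazy's classification in the following form.

\begin{thm}[Chazy \cite{Cha}; see \cite{A,AKN}]\label{thm:chazy}
Let the masses be positive. Outside a set of measure zero, every solution defined
for all $t\ge0$ belongs, as $t\to+\infty$, to one of four classes:
\begin{itemize}
\item $\mathcal H$: the three velocities converge to distinct limits;
\item $\mathcal{HE}$: for some labelling, $x$ is bounded and $\dot Q$ has a
nonzero limit;
\item $\mathcal B$: $I$ is bounded;
\item $\mathcal{OS}$: $\liminf I<\infty$ and $\limsup I=\infty$.
\end{itemize}
\end{thm}

The discarded set consists of the parabolic, hyperbolic-parabolic and
parabolic-elliptic motions. Herman \cite{Her}, following Birkhoff \cite{Bi}, asked
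whether escape is the typical behavior in the topological sense. Slow down the
flow so that collisions take infinite time, and call a point non-wandering if
each of its neighborhoods returns to meet itself at arbitrarily late times.
\medskip

\noindent{\bf Question 1.} {\it Is the non-wandering set nowhere dense in every
energy level?}

\subsection{Can collisions be dense?}

The second question was posed by Alekseev \cite{A} and goes back to Siegel
\cite{S}.
\medskip

\noindent{\bf Question 2.} {\it Are the initial conditions which lead to a
collision dense in some nonempty open subset of the phase space?}
\medskip

A positive answer is often called Alekseev's conjecture; see \cite{Pa} for a
recent mention of it as an open problem. Chenciner and Llibre \cite{CL} and
F\'ejoz \cite{F} found families of invariant tori which meet the collision set,
and Zhao \cite{Z} found quasiperiodic almost-collision orbits in space. Bolotin
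and MacKay \cite{BM} and Guardia, Lamas and Seara \cite{GLS1,GLS2} constructed
chaotic motions passing close to collisions. The work closest to ours is by
Guardia, Kaloshin and Zhang \cite{GKZ}. They proved that in the restricted planar
circular problem, collision orbits become dense in a fixed open set as the mass
ratio tends to zero.

That result leaves open what happens for a given mass ratio, and this is the
subject of the present paper. On a large part of their open set the answer to
Question~2 turns out to be negative.

\subsection{The Restricted Circular 3 Body Problem}

The Sun and Jupiter, of masses $1-\mu$ and $\mu$, move on circles, and a massless
Asteroid moves in their field. In the rotating frame the primaries sit at
$S=(-\mu,0,0)$ and $P=(1-\mu,0,0)$, and the Hamiltonian is
\begin{equation}\label{eq:ham}
H_\mu(X,Y)=\frac{|Y|^2}2-(X_1Y_2-X_2Y_1)-\frac{1-\mu}{|X-S|}-\frac{\mu}{|X-P|}.
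\end{equation}
The planar problem is the subsystem $X_3=Y_3=0$. The Jacobi constant is
$J=-2H_\mu$. We call a solution {\it collision-free} if it is defined for all
$t\in\R$.

\begin{thm}[First main result]\label{main}
Consider the planar or the spatial problem, and fix $J_-<J_+<2$. There exist
$\de,\mu_0>0$ such that the following holds for every $\mu\in(0,\mu_0]$.
\begin{enumerate}
\item The initial conditions which lead to a collision with Jupiter are nowhere
dense in $\{J_-\le J\le J_+\}$, and in each level of $J$ in this range.
\item If $J_+<0$, the same is true of the initial conditions which lead to a
collision with either primary.
\item Suppose that a collision-free orbit with $J\in[J_-,J_+]$ satisfies
$|X(t_0)-P|<\de\mu$. Then it escapes to infinity with positive speed in at least
one direction of time, and in that direction $|X(t)-P|>\de\mu$ whenever
$|t-t_0|\ge1$.
\end{enumerate}
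\end{thm}

The mass ratio is fixed in this theorem, and the open sets which it excludes may
be arbitrarily small.

\begin{rmk}
The open set $\cU$ of \cite{GKZ} is any relatively compact open set of
nondegenerate ellipses which cross the orbit of Jupiter and have
$J\in(-2\sqrt2,3)$. They show that the orbits colliding with Jupiter are
$O(\mu^{1/20})$-dense in $\cU$. By Theorem~\ref{main}, these same orbits are
nowhere dense in $\cU\cap\{J\le J_+\}$. For $\mu=0$ one has $J=1/a+2G$, where $a$
is the semimajor axis and $G$ is the angular momentum. Since crossing ellipses
have $a>1/2$, the range $J<2$ contains all the retrograde ones, as well as the
prograde ones with $G<1-1/(2a)$. The dynamics in this range is not simple: the
chaotic sets of \cite{BM} exist there.
\end{rmk}

\begin{rmk}
Every orbit which collides with Jupiter is a limit of orbits as in item (3).
Hence \cite{GKZ} and Theorem~\ref{main} together show that the orbits which escape
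in at least one direction of time are also $O(\mu^{1/20})$-dense in
$\cU\cap\{J\le J_+\}$.
\end{rmk}

\begin{rmk}
In item (3) the value $2$ cannot be increased, since just above it there are
periodic orbits through a collision with Jupiter (Appendix~\ref{app}). We do not
answer Question~2 for collisions with Jupiter when $J\ge2$, nor for collisions
with the Sun when $J\ge0$.
\end{rmk}

\subsection{The full 3 body problem}

It was suggested in \cite{GKZ} that Alekseev's conjecture should contradict a
positive answer to Question~1. We prove this for all masses. A point is called
recurrent if its forward orbit exists for all times and accumulates on the point
itself.

\begin{thm}[Second main result]\label{main2}
Consider the planar or the spatial 3 body problem with arbitrary positive masses.
Let $\cO$ be a nonempty open set in which the initial conditions leading to a
collision are dense. Then $H<0$ on $\cO$, and almost every point of $\cO$ is
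recurrent. For almost every $E\in H(\cO)$, the non-wandering set of the level
$\{H=E\}$ contains the open subset $\cO\cap\{H=E\}$.
\end{thm}

Thus collision orbits are nowhere dense in $\{H\ge0\}$, and Questions 1 and 2
cannot both have a positive answer for three bodies.

The mechanism behind Theorem~\ref{main} also survives when the Asteroid has
positive mass. Let the masses of the Sun, Jupiter and the Asteroid be
\begin{equation}\label{eq:masses}
m_0=1-\mu,\qquad m_1=(1-\nu)\mu,\qquad m_2=\nu\mu ,
\end{equation}
and put
\begin{equation}\label{eq:notation}
x_i=q_i-q_0,\quad u=x_2-x_1,\quad c=(1-\nu)x_1+\nu x_2,\quad
h=\frac{|\dot u|^2}2-\frac\mu{|u|}.
\end{equation}
Given $1<v_1<v_2$ and $\de>0$, let $\cD$ be the open set of states with
\begin{equation}\label{eq:D}
|u|<\de\mu,\qquad v_1^2<2h<v_2^2,\qquad
\big||c|-1\big|+\big||\dot c|-1\big|+|c\cdot\dot c|<\de .
\end{equation}
In such a state the two light bodies are very close, their center of mass is
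nearly on a circular orbit of radius one, and their encounter speed $\sqrt{2h}$
exceeds the speed on that orbit.

\begin{thm}\label{main3}
Fix $1<v_1<v_2$. There exists $\de>0$ such that for all $\mu,\nu\in(0,\de]$, the
initial conditions whose orbit ends at a collision, and lies in $\cD$ just before
it, are nowhere dense.
\end{thm}

There is no Jacobi integral here to exclude slower collisions, so
Theorem~\ref{main3} does not answer Question~2 for these masses.
\medskip

\noindent{\bf Scheme of the proof of Theorem \ref{main}:} We follow an orbit in
both directions of time from a very close approach to Jupiter. It passes through
three regions.
\begin{enumerate}
\item {\sf (Near the collision)} In $R_3=\{|u|\le\sqrt\mu\}$ the Runge--Lenz
vector relative to Jupiter is almost conserved. As a result the relative velocity
is almost exactly reversed (Lemma~\ref{lem:passage}).
\item {\sf (Transition)} In the region $R_2$, between $R_3$ and a small fixed
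distance from Jupiter, the impulse due to Jupiter is $O(\sqrt\mu)$. The two halves
of the orbit therefore follow two Kepler orbits about the Sun
(Lemma~\ref{lem:transition}).
\item {\sf (Far from the collision)} One of these two Kepler orbits is a hyperbola
which meets neither primary (Lemma~\ref{lem:kepler}). In the remaining region
$R_1$ the true orbit follows it to infinity (Lemma~\ref{lem:escape}).
\end{enumerate}
So no orbit makes three very close approaches. If collisions were dense in an open
set, a generic orbit in that set would make infinitely many
(Lemma~\ref{lem:baire}).
\medskip

\noindent{\bf Heuristic ideas in the proof:} For $\mu=0$, let the Asteroid reach
Jupiter with relative velocity $-w$. Then $|w|^2=3-J$. A head-on encounter sends
it back with relative velocity $w$. If $V$ is the velocity of Jupiter, so that
$|V|=1$, then
\[
|V+w|^2+|V-w|^2=2+2|w|^2=4+2(2-J).
\]
The square of the escape speed is $2$. Hence for $J<2$ the Asteroid cannot be
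bound to the Sun both before and after the encounter.

The separate ingredients are classical. The reversal of the velocity at a
collision underlies the regularization of Levi-Civita. Matching Kepler arcs at an
encounter, and reading off ejection from the relative velocity, is the method of
\"Opik \cite{Op}. The value $J=2$ is used in astronomy to separate Jupiter-family
comets from nearly isotropic ones \cite{Lev}. Lemma~\ref{lem:escape} is an escape
test of Birkhoff's type \cite{Bi}, and the last step in the proof of
Theorem~\ref{main2} is the recurrence argument of Schwarzschild and Hopf. As far
as we know, what is new is to combine the two directions of time at a collision
and to draw from this an answer to Question~2.
\medskip

\noindent{\bf Organization of the paper:} Section~\ref{sec:kepler} contains the
equations of motion and the case $\mu=0$. Sections~\ref{sec:R3} and~\ref{sec:R12}
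treat the three regions. Theorems~\ref{main} and~\ref{main3} are proved in
Section~\ref{sec:proof}, and Theorem~\ref{main2} in Section~\ref{sec:full}. The
Appendix concerns the threshold $J=2$.

\section{The equations and the orbits through Jupiter for $\mu=0$}\label{sec:kepler}

We work in a non-rotating frame, with the notation
\eqref{eq:masses}--\eqref{eq:notation}. Planar motions are regarded as motions in
$\R^3$, with standard basis $e_1,e_2,e_3$. The equations are
\begin{equation}\label{eq:helio}
\begin{aligned}
\ddot x_1&=-(m_0+m_1)\frac{x_1}{|x_1|^3}-m_2\frac{x_2}{|x_2|^3}+m_2\frac u{|u|^3},\\
\ddot x_2&=-(m_0+m_2)\frac{x_2}{|x_2|^3}-m_1\frac{x_1}{|x_1|^3}-m_1\frac u{|u|^3}.
\end{aligned}
\end{equation}
The restricted circular problem is the case $\nu=0$ with
$x_1=e(t):=(\cos t,\sin t,0)$. It follows from \eqref{eq:helio} that
\begin{equation}\label{eq:uc}
\begin{gathered}
\ddot u=-\mu\frac u{|u|^3}+f,\qquad
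f=-m_0\Big(\frac{x_2}{|x_2|^3}-\frac{x_1}{|x_1|^3}\Big),\\
\ddot c=-(1-\nu)\frac{x_1}{|x_1|^3}-\nu\frac{x_2}{|x_2|^3}.
\end{gathered}
\end{equation}
If $|u|\le1/4$ and $|c|\ge3/4$, the segment $[x_1,x_2]$ is at distance at least
$1/2$ from the origin. The derivative of $x/|x|^3$ has norm $2/|x|^3$, so in this
case
\begin{equation}\label{eq:tidal}
|f|\le16|u|,\qquad|\ddot c|\le4 .
\end{equation}

In the restricted circular problem, let $B$ be one of the primaries, and let $\xi$
be the position of the Asteroid relative to $B$. Since $\dot B=e_3\times B$ in the
non-rotating barycentric frame, substitution in \eqref{eq:ham} gives
\begin{equation}\label{eq:J}
J=|B|^2+2B\cdot\xi+2(\xi\times\dot\xi)\cdot e_3-|\dot\xi|^2
+\frac{2(1-\mu)}{|x_2|}+\frac{2\mu}{|u|}.
\end{equation}

A hyperbola which starts at Jupiter may pass inside the unit sphere and meet
Jupiter again on its way out \cite{He}. The next lemma says that this does not
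happen for the hyperbolas we need.

\begin{lem}\label{lem:kepler}
Let $|w|>1$ and $w\cdot e_2\ge0$. Let $x_*$ solve $\ddot x_*=-x_*/|x_*|^3$ with
$x_*(0)=e_1$ and $\dot x_*(0)=e_2+w$. Then $x_*$ has positive energy, never
vanishes, and satisfies $x_*(t)\ne e(t)$ for all $t>0$.
\end{lem}

\begin{proof}
The energy is $E=\frac12(|w|^2-1)+w\cdot e_2>0$. The vertical component of the
angular momentum is $G=1+w\cdot e_2\ge1$, so $x_*$ is a nondegenerate hyperbola.
The function $y=|x_*|^2/2$ satisfies $\ddot y=2E+1/|x_*|>0$.

Suppose that $x_*(t_1)=e(t_1)$ with $t_1>0$. By convexity $|x_*|<1$ on $(0,t_1)$,
and hence $\ddot y>1$ there. This gives $0\le y(t_1/2)\le1/2-t_1^2/8$, so
$t_1\le2<\pi$. Therefore $e(0)$ and $e(t_1)$ are linearly independent, and $x_*$
lies in the plane of Jupiter. Its polar angle increases at the rate
$G/|x_*|^2>1$, and along a hyperbola it increases by less than $2\pi$ in total.
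The angle swept during $[0,t_1]$ thus lies in $(t_1,2\pi)$. It cannot be equal to
$t_1$ modulo $2\pi$, which is a contradiction.
\end{proof}

\section{The region $R_3$: reversal of the velocity}\label{sec:R3}

The following lemma will be applied to both primaries. For a curve $\xi(t)$ and a
mass $m>0$, write
\[
h=\frac{|\dot\xi|^2}2-\frac m{|\xi|},\qquad g=\xi\times\dot\xi,\qquad
A=\dot\xi\times g-m\frac\xi{|\xi|}.
\]

\begin{lem}\label{lem:passage}
Fix $\Lambda\ge1$. There exists $\eps_0>0$ such that the following holds, with
constants in $O(\cdot)$ that depend only on $\Lambda$. Let $0<m\le\Lambda\rho$,
$0<\eps\le\eps_0$ and $t^-\le0\le t^+$. Let
$\xi:[t^-,t^+]\to\R^3\setminus\{0\}$ solve $\ddot\xi=-m\xi/|\xi|^3+f(t)$, with
\[
|\xi|\le\rho,\qquad|f|\le\eps m/\rho^2,\qquad|\xi(0)|\le\eps^2m,\qquad
\Lambda^{-1}\le h(0)\le\Lambda .
\]
Then $|\xi|^2$ is convex, $t^+-t^-=O(\rho)$ and $h=h(0)+O(\eps)$. Moreover, at
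each endpoint where $|\xi(t^\pm)|=\rho$,
\[
\xi(t^\pm)=\rho\,(n+O(\eps)),\qquad
\dot\xi(t^\pm)=\pm\sqrt{2h(0)+2m/\rho}\;\,n+O(\eps),
\]
with the same unit vector $n=-A(0)/|A(0)|$ for both signs.
\end{lem}

\begin{proof}
Dividing $\xi$, $t$ and $m$ by $\rho$, we may assume that $\rho=1$. Then
$m\le\Lambda$ and $|f|\le\eps m$.

Consider the largest subinterval containing $0$ on which
$(2\Lambda)^{-1}\le h\le2\Lambda$. On it,
\begin{equation}\label{eq:xixi}
|\xi|^2|\dot\xi|^2=2h|\xi|^2+2m|\xi|\le6\Lambda .
\end{equation}
For small $\eps_0$, the function $y=|\xi|^2/2$ satisfies
\[
\ddot y=\frac{|\dot\xi|^2}2+h+\xi\cdot f\ge\frac{|\dot\xi|^2}2+\frac1{4\Lambda}.
\]
By \eqref{eq:xixi}, $\dot y$ is bounded. Integrating, we see that the length of
the subinterval and $\int|\dot\xi|^2dt$ are both $O(1)$. Since
$\dot h=\dot\xi\cdot f$, we get $h=h(0)+O(\eps)$. Hence the subinterval is all of
$[t^-,t^+]$, and the first assertions follow.

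The identity in \eqref{eq:xixi} at $t=0$ gives $g(0)=O(\eps m)$. Moreover,
\[
\dot g=\xi\times f,\qquad\dot A=f\times g+\dot\xi\times(\xi\times f),
\]
and both are $O(\eps m)$ by \eqref{eq:xixi}. Therefore $g=O(\eps m)$ and
$A=A(0)+O(\eps m)$ throughout.

At an endpoint where $|\xi|=1$ the velocity is bounded, so
$A=-m\xi+O(\eps m)$. Thus $\xi(t^\pm)=-A(0)/m+O(\eps)=n+O(\eps)$. At such a point
the velocity has length $\sqrt{2h+2m}$, and its component orthogonal to $\xi$ has
length $|g|=O(\eps)$. By the convexity of $y$, its radial component is positive at
$t^+$ and negative at $t^-$.
\end{proof}

\section{The regions $R_2$ and $R_1$: from the encounter to infinity}\label{sec:R12}

\subsection{The transition region}

\begin{lem}\label{lem:transition}
Take a sequence of solutions of \eqref{eq:helio} with $\mu_k\to0$ and
$\nu_k\to0$. Suppose that at some times $t_k\ge0$ with $t_k\to0$,
\[
c\to e_1,\qquad\dot c\to e_2,\qquad u/\sqrt{\mu_k}\to n,\qquad\dot u\to vn,
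\]
where $|n|=1$ and $v\ge9/10$. Let $x_*$ be the Kepler solution with $x_*(0)=e_1$
and $\dot x_*(0)=e_2+vn$. Assume that $x_*(t)\notin\{0,e(t)\}$ for $0<t\le T$.
Then for large $k$ the solution exists on $[t_k,T]$ and satisfies
$|u|\ge\sqrt{\mu_k}/2$ there, and
\[
\|x_1-e\|_{C^1[t_k,T]}+\|x_2-x_*\|_{C^1[t_k,T]}\to0 .
\]
\end{lem}

\begin{proof}
Put $\tau=1/(20(v+1))$. Consider the largest interval
$[t_k,t']\subset[t_k,\tau]$ on which
\begin{equation}\label{eq:boot}
\dot u\cdot n\ge1/2,\qquad|\dot u|\le v+1,\qquad|c|\ge3/4 .
\end{equation}
For large $k$ we have on this interval
\[
\frac{\sqrt{\mu_k}+t-t_k}2\le|u|\le\frac14,\qquad\text{and so}\qquad
\int_{t_k}^{t'}\frac{\mu_k}{|u|^2}\,dt\le4\sqrt{\mu_k}.
\]
By \eqref{eq:uc} and \eqref{eq:tidal}, $\dot u$ changes by at most
$4\sqrt{\mu_k}+1/5$, and $c$ changes by at most $2\tau$. The inequalities
\eqref{eq:boot} are therefore strict, and $t'=\tau$.

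On $[t_k,\tau]$ we have $|x_i|\ge1/2$, and by \eqref{eq:helio} the functions
$\ddot x_i+x_i/|x_i|^3$ tend to zero in $L^1$. At time $t_k$, the data
$(x_1,\dot x_1)$ and $(x_2,\dot x_2)$ tend to $(e_1,e_2)$ and $(e_1,e_2+vn)$.
Gronwall's inequality gives the convergence on $[t_k,\tau]$. On $[\tau,T]$ the
limit solution avoids all singularities of \eqref{eq:helio}, so there the claims
follow from continuous dependence on the data and on the masses.
\end{proof}

\subsection{Escape}

In this subsection the masses are arbitrary, of sum one, with $M=m_0+m_1>0$ and
$m_2\ge0$. We use the coordinates \eqref{eq:jacobi-coord} and put
\[
r=|Q|,\qquad h_x=\frac{|\dot x|^2}2-\frac M{|x|},\qquad g_x=x\times\dot x .
\]
When $|x|\le r/2$, every point of the segment $[q_0,q_1]$ is at distance at least
$r/2$ from $q_2$. In that case Newton's equations give
\begin{equation}\label{eq:far}
\ddot x=-M\frac x{|x|^3}+F,\qquad|F|\le\frac{16|x|}{r^3},\qquad
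|\ddot Q|\le\frac4{r^2}.
\end{equation}

\begin{lem}\label{lem:escape}
Let $0<a<1$. Suppose that at time $T$ we have $h_x\le-a$, $r\ge16/a^2$ and
$\dot r\ge a$. Then for all $t\ge T$ for which the solution exists,
\[
\dot r\ge\frac a2,\qquad h_x\le-\frac a2,\qquad|x|\le\frac2a,\qquad
|g_x(t)-g_x(T)|\le\frac{96}{a^3r(T)^2}.
\]
\end{lem}

\begin{proof}
As long as the first two inequalities hold, we have $|x|\le2/a\le r/8$ and
$|x||\dot x|\le\sqrt{2M|x|}\le2/\sqrt a$. By \eqref{eq:far},
$\ddot r\ge-4/r^2$. Hence $\dot r^2-8/r$ is nondecreasing, and
$\dot r^2\ge a^2/2$. Also by \eqref{eq:far},
\[
|\dot h_x|+|\dot g_x|\le(|\dot x|+|x|)\,|F|\le96\,a^{-2}r^{-3},
\]
while $\int_T^tr^{-3}dt\le1/(a\,r(T)^2)$. So $h_x$ and $g_x$ change by at most
$96/(a^3r(T)^2)$, which is less than $a/2$. The first two inequalities thus remain
strict, and they hold as long as the solution exists.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main3}}\label{sec:proof}

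\subsection{Close approaches}

\begin{prop}\label{prop:jupiter}
Fix $1<v_1<v_2$. There exists $\de>0$ such that the following holds for
$0<\mu\le\de$ and $0\le\nu\le\de$. Every collision-free solution of
\eqref{eq:helio} which lies in $\cD$ at $t=0$ satisfies at least one of
\begin{itemize}
\item[$(+)$] $|u(t)|>\de\mu$ for all $t\ge1$, and
$\liminf_{t\to+\infty}|x_2(t)|/|t|>0$;
\item[$(-)$] $|u(t)|>\de\mu$ for all $t\le-1$, and
$\liminf_{t\to-\infty}|x_2(t)|/|t|>0$.
\end{itemize}
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\de=\de_k\to0$. After
applying isometries and passing to a subsequence, we may assume that
$c(0)\to e_1$, $\dot c(0)\to e_2$ and $2h(0)\to v^2$, where $v>1$.

Let $[t^-,t^+]$ be the largest interval in $[-1/20,1/20]$ which contains $0$ and
on which $|u|\le\sqrt\mu$. The bound on $\ddot c$ in \eqref{eq:tidal} keeps
$|c|\ge3/4$ on this interval, so $|f|\le16\sqrt\mu$ there. We can therefore apply
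Lemma~\ref{lem:passage} with $\xi=u$, $m=\mu$, $\rho=\sqrt\mu$ and
$\eps=16\sqrt{\de_k}$. It gives $t^\pm\to0$, and hence $|u(t^\pm)|=\sqrt\mu$.
Along a further subsequence there is a unit vector $n$ such that, at the times
$t^\pm$,
\[
c\to e_1,\qquad\dot c\to e_2,\qquad u/\sqrt\mu\to n,\qquad\dot u\to\pm vn .
\]

Reversing time and reflecting in the plane orthogonal to $e_2$ maps solutions to
solutions. This operation exchanges $(+)$ and $(-)$, preserves the form of the
limits above, and changes the sign of $n\cdot e_2$. So we may assume that
$n\cdot e_2\ge0$.

By Lemma~\ref{lem:kepler} with $w=vn$, the Kepler solution $x_*$ of
Lemma~\ref{lem:transition} is a hyperbola which avoids $0$ and $e(t)$ for all
$t>0$. Choose $a\in(0,1/2)$ smaller than its speed at infinity. Then choose $T>1$
such that $|x_*(T)|>16/a^2$ and the radial velocity at time $T$ exceeds $a$.

By Lemma~\ref{lem:transition}, for large $k$ we have
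$|u|\ge\sqrt\mu/2>\de_k\mu$ on $[t^+,T]$. Moreover, at time $T$ the energy $h_x$
of the Sun--Jupiter pair tends to $-1/2$, and $(Q,\dot Q)$ tends to
$(x_*,\dot x_*)$. So Lemma~\ref{lem:escape} applies for large $k$. It shows that
for $t\ge T$ the distance $r$ grows at least linearly and $|u|\ge r-|x|\ge1$.
Thus $(+)$ holds, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:sun}
Consider the restricted circular problem, and fix $J_-<J_+<0$. There exists
$\de'>0$ such that the following holds for $0<\mu\le\de'$. Every collision-free
solution with $J\in[J_-,J_+]$ and $|x_2(0)|<\de'$ satisfies $|x_2(t)|>\de'$ for
all $t\ge1$, or for all $t\le-1$.
\end{prop}

\begin{proof}
Take a sequence of counterexamples with $\de'=\de_k\to0$ and $J\to J_*<0$. After a
rotation, $x_1=e(t)$. Put $\xi=x_2$ and $m=1-\mu$, and use the notation of
Section~\ref{sec:R3}. By \eqref{eq:helio}, $\ddot\xi=-m\xi/|\xi|^3+f$, with
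$|f|\le5\mu$ when $|\xi|\le1/2$. At $t=0$, formula \eqref{eq:J} gives
\[
2h=-J+2g\cdot e_3+O(\mu),\qquad\text{where}\quad
|g|^2\le2|h|\de_k^2+2\de_k .
\]
Hence $2h(0)\to-J_*>0$.

Apply Lemma~\ref{lem:passage} with $\rho=1/2$ and $\eps=2\sqrt{\de_k}$. The
solution leaves the ball $|\xi|\le1/2$ at some times $t^-<0<t^+$. Inside this
ball $y=|\xi|^2/2$ satisfies $\ddot y=2h+m/|\xi|+\xi\cdot f\ge1$ and
$0\le y\le1/8$. Therefore $t^+-t^-\le1$. Along a subsequence,
\[
t^\pm\to\tau^\pm,\qquad\xi(t^\pm)\to n/2,\qquad
\dot\xi(t^\pm)\to\pm\sqrt{4-J_*}\;n,\qquad|n|=1 .
\]

These data define two radial Kepler solutions of positive energy, one for
$t\ge\tau^+$ and one for $t\le\tau^-$. Each crosses the unit sphere exactly once,
at the point $n$. The crossing times are $\tau^++s$ and $\tau^--s$, where
$0<s<1/2$. They differ by a number in $(0,2)$, so Jupiter is at $n$ at no more
than one of them. Hence one of the two radial solutions never meets Jupiter.

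On that side we use continuous dependence up to a large time, and then
Lemma~\ref{lem:escape}, as in the previous proof. It follows that for large $k$ we
have $|x_2|\ge1/4$ for all $t\ge t^+$, or for all $t\le t^-$. This is a
contradiction.
\end{proof}

\subsection{Dense collisions force repeated approaches}

\begin{lem}\label{lem:baire}
Let $\phi_t$ be a continuous local flow on a manifold, and assume that the points
whose orbit is defined for all $t\in\R$ are dense. Let $D$ be an open set. Let $C$
be the set of points whose forward orbit ends in finite time and lies in $D$ just
before it ends. If $C$ is dense in a nonempty open set $W$, then some orbit
defined for all $t\in\R$ lies in $D$ at arbitrarily late times.
\end{lem}

\begin{proof}
For $j\in\mathbb N$, the set $E_j$ of points of $W$ whose orbit is defined on
$[-j,j]$ is open and dense in $W$. The set
\[
W_j=\{z\in W:\ \phi_t(z)\in D\text{ for some }t>j\}
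\]
is open. It contains $C\cap E_j$, so it is dense in $W$ as well. By Baire's
theorem, $\bigcap_j(E_j\cap W_j)$ is not empty.
\end{proof}

The assumption on the flow holds in all our cases. For positive masses it follows
from the theorems of Painlev\'e and Saari. In the restricted problem, use the
regularization of Levi-Civita or of Kustaanheimo and Stiefel \cite{SS}. It shows
that in each level of $J$, the points whose orbit has a collision in the future or
in the past lie in countably many submanifolds of positive codimension. All other
points are collision-free.

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\de$ from Proposition~\ref{prop:jupiter}, and suppose that the set in
question is dense in some open set. By Lemma~\ref{lem:baire} with $D=\cD$, some
collision-free solution lies in $\cD$ at three times $t_1<t_2<t_3$ with
$t_2-t_1\ge1$ and $t_3-t_2\ge1$. At time $t_2$ both alternatives of
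Proposition~\ref{prop:jupiter} then fail, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $v_1,v_2$ with $1<v_1^2<3-J_+$ and $v_2^2>3-J_-$. Take $\de\le1$ from
Proposition~\ref{prop:jupiter}. If $|u|<\de\mu$, then \eqref{eq:J}, applied to
Jupiter, gives
\begin{equation}\label{eq:hJ}
2h=3-J+2(u\times\dot u)\cdot e_3+O(\mu),\qquad
|u\times\dot u|^2\le2\mu^2(|h|+1).
\end{equation}
So $2h=3-J+O(\mu)$, uniformly for $J\in[J_-,J_+]$. Also $c=e(t)$, so the last
condition in \eqref{eq:D} holds automatically. Hence, for small $\mu$, every state
with $J\in[J_-,J_+]$ and $|u|<\de\mu$ belongs to $\cD$. Item (3) now follows from
Proposition~\ref{prop:jupiter}.

By item (3), no collision-free orbit in this range of $J$ lies in
$D=\{|X-P|<\de\mu\}$ at arbitrarily late times. Apply Lemma~\ref{lem:baire} to the
flow of \eqref{eq:ham} on $\{J_-<J<J_+\}$, or on a single level of $J$. This
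gives item (1).

If $J_+<0$, the same argument with Proposition~\ref{prop:sun} and
$D=\{|X-S|<\de'\}$ shows that the orbits which collide with the Sun are nowhere
dense. A union of two nowhere dense sets is nowhere dense, and item (2) follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:full}

Let $\cN$ be the set of points having a neighborhood in which no forward orbit
ends at a collision. By assumption, $\cO\cap\cN=\emptyset$. We write $|\cdot|$
also for the Liouville measure, which the flow preserves.

\begin{lem}\label{lem:escaping}
Almost every point of class $\mathcal H$ or $\mathcal{HE}$ belongs to $\cN$.
\end{lem}

\begin{proof}
{\sf Class $\mathcal H$.} Let $V_i$ be the limit velocities, and put
$\sigma=\min_{i\ne j}|V_i-V_j|$. For large $T$,
\[
|\dot q_i(T)-V_i|<\sigma/10,\qquad|q_i(T)-TV_i|<\sigma T/10 ,
\]
and the same inequalities hold for nearby initial conditions. As long as
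$|\dot q_i-V_i|\le\sigma/5$ for all $i$, the mutual distances at time $t\ge T$
exceed $\sigma t/2$. The velocities then change by at most $4/(\sigma^2T)$, which
is less than $\sigma/10$ for large $T$. So the bounds persist for all $t\ge T$,
and the point belongs to $\cN$.

{\sf Class $\mathcal{HE}$.} Here $r/t$ and $\dot r$ tend to the same positive
limit. By conservation of energy $h_x$ has a limit. This limit is negative,
because $x$ is bounded and
\[
\frac{d^2}{dt^2}\frac{|x|^2}2=2h_x+\frac M{|x|}+x\cdot F
\]
with $F\to0$. Hence, for some $a$, the hypotheses of Lemma~\ref{lem:escape} hold
strictly at all late times. It follows that $g_x$ has a limit $g_\infty$, and that
$g_x(t)-g_\infty=O(t^{-2})$.

Suppose that $g_\infty\ne0$. At some late time $T$ we have
$|g_x|>96/(a^3r^2)$. This inequality and the hypotheses of
Lemma~\ref{lem:escape} also hold at time $T$ for nearby initial conditions. Along
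each of those solutions $|g_x|$ stays bounded away from zero for $t\ge T$. Since
$h_x<0$, we have $2M|x|\ge|g_x|^2$. The third body stays far from the other two.
So no collision occurs, and the point belongs to $\cN$.

It remains to show that the points with $g_\infty=0$ form a null set. For such a
point, $Q\times\dot Q$ is bounded, by conservation of angular momentum. The point
therefore belongs to one of the sets $Z_j$, $j\in\mathbb N$, defined by requiring
that for all $t\ge j$,
\begin{equation}\label{eq:Z}
h_x\le-\frac1j,\quad|g_x|\le\frac j{t^2},\qquad r\le jt,\quad|\dot r|\le j,\quad
|Q\times\dot Q|\le j .
\end{equation}
In polar coordinates, Lebesgue measure on $T^*\R^d$ is the product of area in the
radial phase plane and Liouville measure on $T^*S^{d-1}$. In the second factor,
the set where the angular momentum is at most $\gamma$ has measure
$\mathrm{const}\cdot\gamma^{d-1}$.

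The condition $h_x\le-1/j$ confines the radial variables $(s,\dot s)$ of $x$ to
the set $\{s\le Mj,\ \dot s^2\le2M/s\}$, which has finite area. So at time $t$ the
first two conditions in \eqref{eq:Z} define a set of pairs $(x,\dot x)$ of measure
$O(t^{-2(d-1)})$. The last three define a set of pairs $(Q,\dot Q)$ of measure
$O(t)$. Therefore
\[
|Z_j|=|\phi_t(Z_j)|=O(t^{3-2d}).
\]
Since $d\ge2$, letting $t\to\infty$ gives $|Z_j|=0$.
\end{proof}

Put $K_R=\{I\le R,\ |H|\le R\}$, and let $U=\sum_{i<j}m_im_j/|q_i-q_j|$. The
configuration space has dimension $2d$. Integrating first over the momenta, we get
\[
|K_R|\le C(R)\int_{I\le R}(U+R)^{d-1}\,dq<\infty,
\]
because $|x|^{1-d}$ is locally integrable in $\R^d$.

\begin{lem}\label{lem:returning}
A solution of class $\mathcal B$ or $\mathcal{OS}$ has $H<0$, and spends an
infinite amount of time in some $K_R$.
\end{lem}

\begin{proof}
If $H\ge0$, then $\ddot I=4H+2U\ge\mathrm{const}/\sqrt I$, and so $I\to\infty$.
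Hence $H<0$. For class $\mathcal B$ there is nothing more to prove.

Consider a solution of class $\mathcal{OS}$. Since $U\ge|H|$, the smallest mutual
distance is bounded. When $I$ is large the closest pair is therefore unique, and
it cannot change while $I$ remains large. Use Jacobi coordinates for this pair.
Conservation of energy gives
\[
\frac{m_0m_1}M\,h_x\le H+O(1/r).
\]
So there exist $a\in(0,1)$ and $R_1>\liminf I$ such that $h_x\le-a$ and
$r\ge16/a^2$ whenever $I\ge R_1$. At those times $\dot r<a$, since otherwise
Lemma~\ref{lem:escape} would give $I\to\infty$.

If $R_1$ is large enough, $r$ increases by at least one whenever $I$ crosses the
interval $[R_1,4R_1]$ upwards. Each such crossing thus takes time at least one,
and there are infinitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Saari's theorem, Theorem~\ref{thm:chazy} and Lemma~\ref{lem:escaping}, almost
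every point of $\cO$ is of class $\mathcal B$ or $\mathcal{OS}$. By
Lemma~\ref{lem:returning}, $H\le0$ on $\cO$. The function $H$ has no critical
points, so $H(\cO)$ is open and $H<0$ on $\cO$.

Let $V\subset\cO$ be open and let $T\in\mathbb N$. Let $W$ be the set of points of
$V$ whose forward orbit exists for all times and does not meet $V$ at any time
$t\ge T$. For any point $z$, the set $\{t\ge0:z\in\phi_t(W)\}$ has diameter at
most $T$. By invariance of the measure,
\[
\int_W\int_0^\infty\mathbf 1_{K_R}(\phi_t(z))\,dt\,dz
=\int_0^\infty|\phi_t(W)\cap K_R|\,dt\le T|K_R|<\infty .
\]
So almost every point of $W$ spends a finite time in each $K_R$. By
Lemma~\ref{lem:returning}, this forces $|W|=0$. Letting $V$ range over a countable
basis and $T$ over $\mathbb N$, we conclude that almost every point of $\cO$ is
recurrent.

By Fubini's theorem, for almost every $E\in H(\cO)$ the recurrent points are dense
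in $\cO\cap\{H=E\}$. They remain recurrent when the flow is slowed down, so they
are non-wandering in their level. Since the non-wandering set is closed, it
contains $\cO\cap\{H=E\}$.
\end{proof}

\appendix

\section{Periodic collision orbits above the threshold}\label{app}

For $\mu=0$, the orbits below belong to the consecutive collision arcs studied by
H\'enon \cite{He}. We include a short proof that they persist.

\begin{prop}
Let $\eta>0$. For every sufficiently small $\mu$ there exists $J\in(2,2+\eta)$ for
which the regularized planar problem has a periodic orbit through a collision with
Jupiter.
\end{prop}

Collision-free orbits close to this one pass arbitrarily near Jupiter, as many
times as we wish. So item (3) of Theorem~\ref{main} is false whenever
$J_-<2<J_+$.

\begin{proof}
For $v\in(9/10,1)$, let $x_*$ be the Kepler solution with $x_*(0)=e_1$ and
$\dot x_*(0)=e_2+ve_1$. It is an ellipse of eccentricity $v$, with aphelion in the
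direction $e_2$. Let $\tau(v)$ be the time at which it first reaches the aphelion.
Then $|x_*|>1$ on $(0,\tau(v)]$, and $\tau(v)\to\infty$ as $v\to1$. In the
rotating frame, the polar angle at time $\tau(v)$ is $\pi/2-\tau(v)$. Fix
$9/10<v'<v''<1$ such that $3-v'^2<2+\eta$ and $\tau(v'')-\tau(v')>2\pi$.

For $\mu>0$ and $v\in[v',v'']$, take the orbit with $J=3-v^2$ which is ejected
from Jupiter at $t=0$ in the direction $e_1$. By Levi-Civita regularization it is
unique and depends continuously on $v$. As $t\downarrow0$ we have
$u=O(t^{2/3})$, $\dot u=O(t^{-1/3})$ and $u\times\dot u=O(t^{7/3})$. So the vector
$A$ tends to $-\mu e_1$. By \eqref{eq:hJ}, $2h=v^2+O(\mu)$ near the ejection.

Apply Lemma~\ref{lem:passage} starting from a small positive time, and then
Lemma~\ref{lem:transition}. As $\mu\to0$, the orbit converges to $x_*$ up to a
time slightly beyond $\tau(v)$, uniformly in $v$. For small $\mu$, the derivative
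of $|x_2|$ therefore has a simple zero $\tau_\mu(v)$ near $\tau(v)$. The polar
angle of $x_2$ in the rotating frame at that time is continuous in $v$ and close
to $\pi/2-\tau(v)$. By the intermediate value theorem, it is a multiple of $\pi$
for some $v\in[v',v'']$.

For this $v$, the orbit crosses the axis of the primaries perpendicularly at time
$\tau_\mu(v)$. By reversibility it collides with Jupiter at time $2\tau_\mu(v)$,
arriving from the direction $e_1$ of the rotating frame. The regularized flow
sends it back along that direction with the same $J$. So the orbit is periodic.
\end{proof}

\end{document}
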